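\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{braket}
\usepackage[margin=100pt]{geometry}

\begin{document}
\title{A teleportation-fed Galton board for photon counting with a near-linear number of click detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A photonic Galton board counts photons by spreading them over an array of click detectors. Because photons can share a bin, resolving up to $N$ photons with error $\varepsilon$ takes of order $N^2/\varepsilon$ detectors, and these must be almost perfectly efficient. Here, we show theoretically that both requirements can be removed. The signal is teleported onto the path of one auxiliary photon, which crosses a programmable board and lands in the bin labeled by the photon number. With ideal single-photon sources, lossless Gaussian optics and feed-forward, the counter uses $(N/\varepsilon)\,\mathrm{polylog}(N/\varepsilon)$ photons and click detectors in total, including those that prepare its entangled resource. A digital version of the board attains error $\varepsilon$ at any fixed detector efficiency above one half. We also prove that every counter built from these components has a cost at least linear in $N$, so the scaling with photon number is optimal up to logarithms.
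\end{abstract}

\section{Introduction}
Photonic quantum computing relies on measurements that tell $n$ photons from $n+1$ in a single shot~\cite{klm,gkp}. Superconducting nanowire single-photon detectors (SNSPDs) are usually operated as click detectors, and number resolution is obtained by dividing the light among many of them~\cite{paul}. Qin \emph{et al.} integrated such a counter on a chip as a Galton board with 16 SNSPDs, and observed saturation when several photons reach one pixel~\cite{qin}. Other arrays have reached 100 pixels~\cite{cheng} and 98\% efficiency~\cite{ding}. Recently, 1024 bins with intrinsic number resolution gave $\pm1$ precision up to 276 detected photons~\cite{schapeler}. Finite arrays~\cite{zhao} and adaptive splitting~\cite{sullivan} have also been studied theoretically. However, multiplexing faces two obstacles. The number of click detectors grows quadratically with the photon number~\cite{bartlett,jonsson}, and at efficiency $\eta$ all $n$ photons are registered with probability at most $\eta^n$, however large the array~\cite{tsuruta}. The established way around the quadratic law is a strong nonlinear interaction between the signal and matter~\cite{bartlett,guerlin}. With linear optics and click detectors, error-free counting is impossible even with auxiliary photons~\cite{kok}, but this leaves open the cost of counting with a small error.

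Here, we determine that cost as a function of $N$, up to logarithmic factors, for circuits made of Gaussian optics, single photons and click detectors. It is linear. Our counter sends only one ball through the Galton board, so collisions cannot occur, and encodes the photon number in where the ball lands. To our knowledge, it is the first counter with subquadratic cost built from these components. It uses continuous-variable teleportation~\cite{bk} with a hybrid entangled resource, as was done for qubits in Ref.~\cite{ulanov}. The main difficulty is to prepare a bright resource without already having a photon counter. We solve it by assembling many weak pulses through a form of oblivious remote state preparation~\cite{leung} in which all corrections are passive rotations. The control logic uses known ideas from loss-tolerant cluster-state computing~\cite{nielsen,duan,varnava}, and the lower bound uses the stellar rank~\cite{chabaud}. The work is analytical, and no device or simulation is reported.

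\section{Design and Analysis}
The signal occupies one mode. A counter may use vacuum modes, ideal single photons, lossless Gaussian unitaries (couplers, phase shifters, displacements and squeezers), storage and classical feed-forward. Its only measuring device is a single-mode click detector of efficiency $\eta$, with no-click operator $(1-\eta)^{\hat n}$. The \emph{cost} $M$ is the worst-case number of auxiliary photons plus detector uses, so a detector used in several time bins is charged for each. We write $P(m|n)$ for the probability of reporting $m$ when the signal is $\ket n$. A random phase shift at the input makes these numbers describe the response to every state.

Let $N\ge2$, $0<\varepsilon\le1/2$ and $K=(N+1)/\varepsilon$. ``Polylog'' means $O(\log^cK)$, with constants depending only on $\eta$, and $\tilde O(K)$ means $K$ times polylog.

\medskip
\noindent\textbf{Theorem.} \emph{Fix $\eta>1/2$.}
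\begin{enumerate}
\item[(a)] \emph{There is a counter of cost $\tilde O(K)$, ending in a single-photon Galton board with $N+1$ bins, that for every $n\le N$ has $P(n|n)\ge\eta(1-\varepsilon)$ and reports a wrong number with probability at most $\varepsilon$. Otherwise it reports failure.}
\item[(b)] \emph{There is a counter of cost $\tilde O(K)$ with $P(n|n)\ge1-\varepsilon$ for every $n\le N$.}
\item[(c)] \emph{A fixed passive board with vacuum in its other inputs and $P(n|n)\ge1-\varepsilon$ for every $n\le N$, where $\varepsilon<1/64$, has $M+1\ge N(N-1)/(32\varepsilon)$.}
\item[(d)] \emph{For any sequence of counters with $N\to\infty$ and $M/N\to0$, we have $\min_{n\le N}P(n|n)\to0$.}
\end{enumerate}

In proving (a) and (b) we may take $K$ large, since reducing $\varepsilon$ by a constant factor only strengthens the claims. A quantity is \emph{negligible} if it decays faster than every power of $1/K$. We use the quadratures $\hat a=\hat x+i\hat p$, displacements $D(\beta)$ and coherent states $\ket z=D(z)\ket0$.

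The input ports of the board are labeled by points of a grid in phase space. Set $R=\lceil\sqrt{10K}\rceil$, $h=1/\lceil\log K\rceil$ and $\Lambda=h(\mathbb Z+i\mathbb Z)$. Let $S$ be the square $|\mathrm{Re}\,z|,|\mathrm{Im}\,z|\le R$. With $\kappa=\pi/(2R)$, define the envelope $f(z)=\cos(\kappa\,\mathrm{Re}\,z)\cos(\kappa\,\mathrm{Im}\,z)$ on $S$, and $f=0$ elsewhere. Summing $\cos^2$ over a period, and applying the Cauchy--Schwarz inequality for the last relation, gives
\begin{equation}
\int f^2\,d^2z=h^2\sum_{z\in\Lambda}f(z)^2=R^2,\qquad h^2\sum_{z\in\Lambda}f(z)\le2R^2 .
\label{eq:sums}
\end{equation}
Before the signal arrives, we prepare
\begin{equation}
\ket\Psi=\sum_{z\in\Lambda\cap S}c_z\ket{\bar z}_{\rm pulse}\ket{e_z}_{\rm ball},\qquad c_z=hf(z)/R .
\label{eq:resource}
\end{equation}
There are $\tilde O(K)$ terms. For part (a), $\ket{e_z}$ is one photon in port $z$. For part (b), it is the binary address of that port in a qubit register. Section~3 shows how to prepare $\ket\Psi$, measure quadratures and process qubits with the allowed components.

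The signal and the pulse meet on a balanced coupler, and conjugate quadratures of the two outputs are measured. This determines $\beta=\hat a^\dagger_{\rm pulse}-\hat a_{\rm signal}$ and applies the bra $\pi^{-1/2}\sum_m\bra mD(\beta)\otimes\bra m$. For a signal $\ket n$, the ball is left in
\begin{equation}
\ket\chi=\frac1R\,F\,V D(\beta)\ket n,\qquad V=\frac h{\sqrt\pi}\sum_{z\in\Lambda}\ket{e_z}\!\bra z ,
\end{equation}
where $F\ket{e_z}=f(z)\ket{e_z}$ and $\|\chi\|^2$ is the probability density of $\beta$. The map $V$ is almost an isometry. Indeed, Poisson summation of $\ket z\!\bra z=\pi^{-1}\int e^{-|\xi|^2/2+\bar\xi z-\xi\bar z}D(\xi)\,d^2\xi$ yields
\begin{equation}
V^\dagger V=\sum_{\xi\in(\pi/h)(\mathbb Z+i\mathbb Z)}e^{-|\xi|^2/2}D(\xi).
\label{eq:poisson}
\end{equation}
Every nonzero $\xi$ has $|\xi|\ge\pi\log K$, so $\zeta=\|V^\dagger V-1\|$ is negligible.

Once $\beta$ is known, the board is programmed with the transfer matrix
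\begin{equation}
T_\beta=(1+\zeta)^{-1/2}\sum_{m=0}^N\ket{\text{bin }m}\!\bra mD(\beta)^\dagger V^\dagger ,
\end{equation}
restricted to the ports in $S$. This matrix has norm at most one. It is therefore a block of a unitary and can be realized by a mesh of couplers and phase shifters~\cite{reck}. The ball reaches bin $n$ with probability $(1+\zeta)^{-1}R^{-2}\int A(\beta)^2d^2\beta$, where
\begin{equation}
A(\beta)=h^2\sum_{z\in\Lambda}f(z)Q_n(z-\beta),\qquad Q_n(z)=\frac{e^{-|z|^2}|z|^{2n}}{\pi\,n!}.
\end{equation}

To bound this probability, note that $Q_n$ is a radial probability density with $\int|z|^2Q_n\,d^2z=n+1$. Inside $S$ we have $\nabla^2f=-2\kappa^2f\ge-2\kappa^2$, and the kink on the boundary adds a nonnegative distribution to $\nabla^2f$. Hence $f+\kappa^2|z|^2/2$ is subharmonic, and the mean-value inequality gives $Q_n*f\ge f-\kappa^2(n+1)/2$. By Eq.~\eqref{eq:sums},
\[
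\int Af\,d^2\beta=h^2\sum_zf(z)\,(Q_n*f)(z)\ge R^2\left[1-\kappa^2(n+1)\right].
\]
The right side is positive, so the Cauchy--Schwarz inequality gives
\begin{equation}
\frac1{R^2}\int_SA^2\,d^2\beta\ \ge\ \left[1-\kappa^2(n+1)\right]^2\ \ge\ 1-\frac{\pi^2(N+1)}{2R^2}\ \ge\ 1-\frac\varepsilon2 .
\label{eq:success}
\end{equation}
The ball thus lands in the correct bin with probability at least $1-\varepsilon/2-\zeta$. Only this one photon has to be detected, so the efficiency enters as a single factor $\eta$.

Alternatively, the walk can be run on the address register, which removes that factor. By Eq.~\eqref{eq:success}, it suffices to consider $\beta\in S$. Let $W$ consist of the rows of $V$ with $z\in2S$, put $\hat n_\beta=(\hat a^\dagger-\bar\beta)(\hat a-\beta)$, and define the hopping Hamiltonian
\begin{equation}
H=W\hat n_\beta W^\dagger,\qquad H_{zz'}=\frac{h^2}\pi(\bar z-\bar\beta)(z'-\beta)\braket{z|z'} .
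\end{equation}
The vector $\ket v=WD(\beta)\ket n$ satisfies
\[
(H-n)\ket v=W\hat n_\beta(W^\dagger W-1)D(\beta)\ket n .
\]
There are two contributions to $W^\dagger W-1$. The terms with $\xi\ne0$ in Eq.~\eqref{eq:poisson} contribute negligibly, because $\|\hat nD(\xi)\ket n\|\le(\sqrt{n+1}+|\xi|)^2$. The omitted grid points have $\nu=|z-\beta|^2\ge R^2$. They also contribute negligibly, because $\|\hat n_\beta\ket z\|\le\nu+1$ and $|\bra zD(\beta)\ket n|\le2^{n/2}e^{-\nu/4}\le e^{-\nu/8}$. Thus, if $\Pi$ projects on the eigenvalues of $H$ within $1/4$ of $n$, the vector $(1-\Pi)\ket v$ is negligible. Since $\braket{v|\chi}=A/R$ and $\|v\|^2\le1+\zeta$, we obtain $\|\Pi\chi\|^2\ge A^2/R^2$ up to a negligible term. Measuring $H$ to accuracy $1/8$ and rounding therefore returns $n$ with probability at least $1-\varepsilon/2$, again up to a negligible term.

This measurement takes $\tilde O(K)$ gates. We have $\|H\|=O(K)$ and $|\braket{z|z'}|=e^{-|z-z'|^2/2}$. Dropping the entries with $|z-z'|>\log K$ changes $H$ negligibly and leaves polylog entries per row, each computable with polylog gates. A Hamiltonian with $d$ entries per row can be simulated for time $t$ with error $\delta$ using $O(td\max|H_{zz'}|+\log(1/\delta))$ evaluations of its entries and their positions~\cite{low}, here with polylog further gates per evaluation. Phase estimation~\cite{nc} to accuracy $1/8$ uses $O(\log K)$ controlled evolutions of total duration $O(1)$. The median of $\lceil\log^2K\rceil$ runs fails with negligible probability.

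\section{Resource preparation and results}
The construction starts with a quadrature measurement made of clicks. Suppose $\hat x$ is known to lie in $[x_0,x_0+\ell]$. Couple it to a vacuum mode $\hat b$ by the Gaussian unitary $\exp[(\hat x-x_0)(\hat b^\dagger-\hat b)/(\ell\sqrt\eta)]$ and detect $\hat b$. This test commutes with $\hat x$ and gives no click with probability $e^{-(x-x_0)^2/\ell^2}$. That probability exceeds $0.89$ in the first third of the interval and is below $0.65$ in the last third. Repeat the test $\lceil\log^2K\rceil$ times. Discard the last third if the no-click frequency exceeds $0.77$, and the first third otherwise. By Hoeffding's inequality, a mistake has negligible probability.

Every mode that we measure in this way has mean photon number polynomial in $K$, so we may start from the interval $|x|\le e^{\log^2K}$. After $O(\log^2K)$ rounds its width is negligible, and the mode is discarded. All the tests commute with $\hat x$, so their effect on the other modes is exactly that of an ideal quadrature measurement followed by classical readout noise. The cost is polylog. A coupler and two such measurements give a heterodyne measurement, that is, a projection on coherent states. These are the only places where squeezing and displacement are needed.

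We next need a qubit processor with the following property.

\medskip
\noindent\textbf{Lemma.} \emph{Consider a fixed circuit of $G$ Hadamard, $\pi/8$ and controlled-$Z$ gates and measurements, with $G$ polynomial in $K$. Its inputs may be classical bits supplied during the run, or halves of Bell pairs whose partners are free dual-rail photons. For $\eta>1/2$, the circuit and these pairs can be implemented at cost $G$ times polylog, with negligible failure probability.}
\medskip

The methods are those of Refs.~\cite{nielsen,duan,varnava}. We give a proof because the free photons must be present with certainty, although no detector resolves photon number.

Single-qubit gates on dual-rail qubits are passive. Given $k$ qubits, mix rail 0 of each with rail 1 of the next, cyclically, on balanced couplers, and detect one output of each coupler. If all $k$ detectors click, each has received exactly one photon, and a bra proportional to $\bra{0\cdots0}+\bra{1\cdots1}$ has been applied. This is a Greenberger--Horne--Zeilinger (GHZ) projection~\cite{pan}. It never succeeds if a photon is missing.

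To obtain Bell pairs, send one photon into each input of a four-mode Fourier interferometer and use its suppression law~\cite{tichy} (see Ref.~\cite{forbes} for related generators). In terms of the output creation operators $q_0,\dots,q_3$, the state is proportional to
\begin{equation}
\begin{split}
\prod_{k=0}^3\sum_{j=0}^3i^{jk}q_j={}&(q_0^2-q_2^2)^2-(q_1^2-q_3^2)^2\\
&+4q_0q_2(q_1^2+q_3^2)-4q_1q_3(q_0^2+q_2^2).
\end{split}
\end{equation}
The part containing both $q_0$ and $q_1$ is $4q_0q_1(q_1q_2-q_0q_3)$. Tap modes 0 and 1 with balanced couplers and require a click on both taps. The result is a mixture of the singlet $q_1q_2-q_0q_3$, with constant weight, and states in which modes 0 and 1 are empty. A $k=2$ projection on these modes of two copies rejects the empty terms and heralds an exact Bell pair in the remaining modes.

A GHZ projection on some input qubits and on one half of each of several Bell pairs applies the map $\ket{0\cdots0}\!\bra{0\cdots0}+\ket{1\cdots1}\!\bra{1\cdots1}$. This lets us copy and merge qubits in the $Z$ basis. Copying two qubits and Bell-projecting the copies, after a Hadamard gate on one, gives a controlled-$Z$ gate. All these operations are exact when heralded and succeed with constant probability.

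Missed clicks in the readout are handled by the seven-qubit code~\cite{steane}. Each of its logical Pauli operators is, up to sign, the product of the same Pauli operator along any line of the Fano plane. If each qubit readout is missed with probability $y$, no complete line is read with probability
\[
\begin{split}
E(y)&=7y^3(1-y)^4+28y^4(1-y)^3+21y^5(1-y)^2+7y^6(1-y)+y^7\\
&=7y^3-21y^5+21y^6-6y^7 .
\end{split}
\]
This function fixes $0$ and $1/2$, and $E''(y)=42y(1-y)(1-2y)(1+3y-3y^2)$ is positive between them. Its iterates starting from $1-\eta<1/2$ therefore tend to zero, and they do so doubly exponentially since $E(y)\le7y^3$. Thus $O(\log\log K)$ levels of concatenation make the failure of any Pauli readout negligible.

Consider a Bell pair with one bare half and one half encoded at level $l$. Applying the heralded decoding map of the code to the bare halves of seven such pairs gives a pair at level $l+1$. The decoder is a fixed Clifford circuit followed by projections, and the bare halves are maximally mixed, so each level multiplies the expected cost by a constant. The final pair has polylog cost, and a Bell projection with its bare half encodes any qubit with constant success probability.

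In the one-way model~\cite{rbb}, the circuit is run by measuring a graph state with $O(G)$ vertices and bounded degree. Each vertex is measured in a Pauli basis or at an equatorial angle $\pm\pi/4$ with an adaptive sign. A fixed $Z$ rotation in advance turns the latter choice into one between $X$ and $Y$. Classical inputs only change the Pauli corrections, and each free photon is a bare leaf attached to an input vertex.

For each vertex we build a star, with $\lceil\log^2K\rceil$ arms per incident edge. An arm is a path center--buffer--tip with an encoded buffer and a bare tip. Merging the bare centers of two stars doubles the number of arms and multiplies the expected cost by a constant. We then attach the leaf if there is one, rotate the center if needed, and encode it, restarting after any failure. A star has polylog expected cost. Stopping at twice this cost and allowing $\lceil\log^2K\rceil$ tries gives polylog worst-case cost with negligible failure.

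To form an edge, we try to project pairs of tips from the two stars on the two-qubit graph state. All tips together are maximally mixed, so the trials succeed independently with constant probability. A success joins two buffers by an edge, and measuring both in $X$ joins the centers, up to known $Z$ corrections. We use one success and measure all other buffers in $Z$, which detaches their tips whatever happened to them. This builds the graph state and proves the lemma.

The lemma also covers any isometry of polylog dimension whose entries are efficiently computable from a control register. One computes its decomposition into two-level rotations reversibly, applies the rotations, and uncomputes. This takes polylog gates for negligible error~\cite{nc}. In particular, any operator $C$ of this kind with $\|C\|\le1$ can be applied as a \emph{filter}, with failure operator $\sqrt{1-C^\dagger C}$. We describe the next steps with exact gates and quadrature outcomes and account for the errors afterwards. The subscript P marks registers of the processor.

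We first entangle the processor with weak light. Heterodyning rail 0 of a free photon, with outcome $\gamma$, leaves rail 1 and the partner qubit in a state proportional to $\bar\gamma\ket0\ket0_{\rm P}+\ket1\ket1_{\rm P}$. For $0\le s\le1$, the filter $\mathrm{diag}(1,s\bar\gamma)/\sqrt{1+|\gamma|^2}$ turns this into
\begin{equation}
\frac{\ket0\ket0_{\rm P}+s\ket1\ket1_{\rm P}}{\sqrt{1+s^2}}
\label{eq:weak}
\end{equation}
with probability at least $\frac12\int_0^\infty e^{-t}\,t(1+t)^{-1}dt\ge1/(4e)$.

Now put $r=\lceil\log K\rceil$ and $\lambda=r^{-3}$. From these pairs we make a two-mode \emph{block}
\begin{equation}
\ket{\mathcal B}=\sum_{|j|\le r}\sqrt{\omega_j}\,\ket{j_1,j_2}\ket j_{\rm P},\qquad \omega_j=\omega_0\frac{\lambda^{|j|}}{(|j|+1)!},
\label{eq:block}
\end{equation}
where $|j|=j_1+j_2$ and $\omega_0^{-1}=\sum_{m\le r}\lambda^m/m!$. Take $r$ pairs with $s=1/r$ and optical modes $\hat a_i$. Keep the mode $\hat a=\sum_i\hat a_i/\sqrt r$ and heterodyne the $r-1$ modes orthogonal to it. This replaces $\hat a_i^\dagger$ by $\bar\gamma_i+\hat a^\dagger/\sqrt r$, where the $\gamma_i$ are known linear combinations of the outcomes. Let $\mu$ be the outcome distribution for vacuum, under which $|\gamma_i|^2$ has mean $1-1/r$. With $\tau_i=\ket1\!\bra0$ on qubit $i$, and using $\tau_i^2=0$, the amplitude relative to $\mu$ is
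\begin{equation}
\begin{split}
&(1+s^2)^{-r/2}\prod_i\left[1+s(\bar\gamma_i+\hat a^\dagger/\sqrt r)\tau_i\right]\ket0\ket{0\cdots0}_{\rm P}\\
&\qquad=(1+s^2)^{-r/2}\prod_i(1+s\bar\gamma_i\tau_i)\sum_{m=0}^rb_m\ket m\ket{D_m}_{\rm P}.
\end{split}
\end{equation}
Here $\ket{D_m}$ is the symmetric state with $m$ ones, and $b_m^2=s^{2m}r!/[(r-m)!\,r^m]\ge\lambda^m$. The filters $(1-s\bar\gamma_i\tau_i)/(1+s|\gamma_i|)$ remove the product in the second line. A circuit of $O(r^2)$ rotations converts each $\ket{D_m}$ to the unary form of $m$~\cite{dicke}, which we rewrite in binary.

We do this twice, once for each mode, and then filter by $\sqrt{\omega_j/\omega_0}/(b_{j_1}b_{j_2})\le1$ for $|j|\le r$ and by zero otherwise. The result is exactly $\ket{\mathcal B}$. By Jensen's inequality, all the filters succeed together with probability
\begin{equation}
\omega_0^{-1}(1+s^2)^{-2r}\;\mathbb E_\mu\prod_{i=1}^{2r}(1+s|\gamma_i|)^{-2}\ge e^{-2/r}e^{-4}\ge e^{-5}.
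\end{equation}
A block therefore takes polylog gates and quadrature measurements.

The central step is to steer a block into a weak coherent pulse chosen by a quantum register, without revealing the choice. For a unit vector $u\in\mathbb C^2$, let
\[
\ket{\varphi_u}=\sqrt{\omega_0}\sum_{m=0}^r\frac{\lambda^{m/2}}{m!}(u_1\hat a_1^\dagger+u_2\hat a_2^\dagger)^m\ket{0,0}
\]
be the coherent state $\ket{\sqrt\lambda\,u}$ truncated at $r$ photons. Averaging $\ket{\varphi_u}\!\bra{\varphi_u}$ over the unit sphere removes the coherence between different photon numbers and spreads the $m$-photon weight equally over $m+1$ states. The average is thus $\sum_j\omega_j\ket j\!\bra j$. By Carath\'eodory's theorem, there are $O(r^4)$ elements $g\in SU(2)$ with probabilities $w_g$ that reproduce the Haar average of every polynomial of degree at most $2r$ in the four real coordinates of $g$. Consequently,
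\begin{equation}
\sum_gw_g\ket{\varphi_{gu}}\!\bra{\varphi_{gu}}=\sum_{|j|\le r}\omega_j\ket j\!\bra j\qquad\text{for every }u .
\end{equation}
This identity says that the map $U_u\ket j_{\rm P}=\sum_g\sqrt{w_g/\omega_j}\,\braket{j|\varphi_{gu}}\ket g_{\rm P}$ is an isometry. It has polylog dimension, acts only on the processor, and gives
\begin{equation}
U_u\ket{\mathcal B}=\sum_g\sqrt{w_g}\,\ket{\varphi_{gu}}\ket g_{\rm P}.
\label{eq:steer}
\end{equation}
We measure $g$ and apply the passive rotation $g^{-1}$ to the two optical modes. Every outcome leaves $\ket{\varphi_u}$, with an amplitude $\sqrt{w_g}$ independent of $u$. The step is therefore deterministic and preserves superpositions of the register that controls $u$. For this reason, the cost of a bright pulse only adds over its blocks.

We can now assemble $\ket\Psi$. For part (b), we prepare the address state $\sum_zc_z\ket{e_z}_{\rm P}$ directly with $\tilde O(K)$ gates. For part (a), we make one pair \eqref{eq:weak} per port, with $s=c_z$, and test whether exactly one of the qubits equals 1. This succeeds with probability $\prod_z(1+c_z^2)^{-1}\ge1/e$. After reversible conversion to binary, it leaves $\sum_zc_z\ket{e_z}_{\rm ball}\ket{e_z}_{\rm P}$, again with $\tilde O(K)$ gates.

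In either case, set $y_z=\sqrt{2R^2-|z|^2}$ and $u_z=(\bar z,y_z)/(\sqrt2R)$. Controlled by the address, we steer $B=2R^2/\lambda=\tilde O(K)$ blocks into $\ket{\varphi_{u_z}}$. The overlap of $\ket{\varphi_u}$ with $\ket{\sqrt\lambda\,u}$ is positive and independent of $u$, and its square is at least $1-\lambda^{r+1}$. Replacing all the blocks by coherent states thus changes the fidelity by at most $B\lambda^{r+1}=2R^2r^{-3r}$, which is negligible. Two balanced $B$-port interferometers then concentrate the light into $\ket{\bar z}\ket{y_z}$, leaving vacuum in the other ports.

Since $y_z$ is real, measuring $\hat p$ on the second mode reveals nothing about $z$. It only multiplies each term by $e^{-2ipy_z}$, and the processor undoes this phase. For part (a), we finally measure the address qubits in the $X$ basis and cancel the resulting signs with phase shifters at the ports. This gives Eq.~\eqref{eq:resource}.

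It remains to add up the cost and the errors. Each step with constant success probability is attempted $\lceil\log^2K\rceil$ times, and the first success is selected by classically controlled swaps and optical switches. The whole procedure, including the digital readout, is then a fixed circuit of $\tilde O(K)$ gates with $\tilde O(K)$ quadrature measurements. By the lemma, its cost is $\tilde O(K)$.

The filters, the phase corrections, $H$ and $T_\beta$ (up to a global phase) depend on the measured quadratures with Lipschitz constants polynomial in $K$. The failure operators are controlled by $\|\sqrt X-\sqrt Y\|\le\|X-Y\|^{1/2}$ for positive $X$ and $Y$. Each step therefore differs negligibly from its ideal version. With failure flags retained, all steps preserve the trace, so their errors add and the total is negligible. It is below $\varepsilon/2$ for large $K$, because $\varepsilon>1/K$. Together with Eq.~\eqref{eq:success}, this proves parts (a) and (b).

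Next, we compare with passive boards. The quadratic law is known~\cite{bartlett,jonsson}, and the following argument shows that neither unequal splitting nor a better decision rule avoids it. Photons choose their bins independently. Treat loss as an additional bin and let $L=\max(M+1,N^2)$. Cut each bin into cells of probability $1/(2L)$ and a smaller remainder. The remainders total less than $1/2$, so there are at least $L$ cells. Choose $L$ of them, and tell the observer which are occupied and exactly how many photons fell elsewhere. The original record can be simulated from this information.

Consider a record produced by $N-1$ photons that occupy $k$ cells without a collision. The same record arises from $N$ photons if one of these cells holds two. By the multinomial formula, its probability is then multiplied by $Nk/(4L)\le1$. With $N-1$ photons, the mean number entering the cells is $(N-1)/2$. Whatever this number is, there is no collision with probability at least $1-N^2/(2L)\ge1/2$. The two error probabilities add up to at least the overlap of the two record distributions, so
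\begin{equation}
2\varepsilon\ge\frac N{4L}\cdot\frac{N-1}2\cdot\frac12=\frac{N(N-1)}{16L}.
\end{equation}
For $\varepsilon<1/64$ this excludes $L=N^2$, which proves part (c). At fixed $\eta<1$, no array size suffices for large $N$. The record then depends on $n$ only through the binomial number of surviving photons, whose distributions for $N-1$ and $N$ become indistinguishable.

Finally, we show that no counter in our model has sublinear cost. Model each inefficient detector by a coupler and an ideal detector. For a fixed record, an adaptive counter is a fixed Gaussian unitary followed by a product of the operators $1$, $\ket0\!\bra0$ and
\begin{equation}
1-\ket0\!\bra0=\int_0^1\hat a^\dagger\,t^{\hat n}\,\hat a\,dt .
\end{equation}
The first two, and the thermal operator $t^{\hat n}$, are positive mixtures of coherent-state projectors. The measurement operator of a record is therefore a positive mixture of operators $\ket\psi\!\bra\psi$ on the signal. Each $\psi$ is obtained from a multimode Gaussian vector by applying one linear combination of ladder operators for each click and each auxiliary photon, and then projecting the auxiliary modes on vacuum. Each such combination raises the polynomial degree of the Bargmann function by at most one, and vacuum projection sets a variable to zero. Hence the Bargmann function of $\psi$ is a Gaussian times a polynomial of degree at most $M$.

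Set $t=e^{-1/N}$. The normalized vector $\phi\propto t^{\hat n/2}\psi$ has the same form, since this operator only rescales the Bargmann variable. It is therefore a Gaussian unitary applied to a state with at most $M$ photons~\cite{chabaud}, and its squeezed quadrature has variance at most $M+1/2$. Let $I$ be the interval of half-width $\ell=[N(M+1)]^{1/4}$ around the mean of that quadrature, and let $\mathrm{Pr}_n(I)$ be its probability in the state $\ket n$. Splitting the overlap into the parts inside and outside $I$, and using Chebyshev's inequality, gives
\begin{equation}
|\braket{n|\phi}|\le\sqrt{\mathrm{Pr}_n(I)}+\sqrt{M+1}\,/\ell .
\end{equation}
Any quadrature of $\ket n$, divided by $\sqrt n$, converges in distribution to the arcsine law on $[-1,1]$. This law is continuous, so intervals of length $o(\sqrt n)$ have probability $o(1)$, uniformly in their position. If $M/N\to0$, it follows that $|\braket{n|\phi}|^2\le\Delta_N$ for all such $\phi$ and all $N/2\le n\le N$, with $\Delta_N\to0$.

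Each $\psi$ belongs to one reported value, and the operators $\ket\psi\!\bra\psi$ integrate to the identity. Therefore
\begin{equation}
\sum_{N/2\le n\le N}(1-t)t^nP(n|n)\le\Delta_N\,(1-t)\,\mathrm{Tr}\,t^{\hat n}=\Delta_N .
\end{equation}
The weights on the left sum to $e^{-1/2}-e^{-1}+o(1)$, so $\min_{n\le N}P(n|n)\to0$. This proves part (d). In particular, any fixed positive success probability requires $M=\Omega(N)$.

\section{Conclusion}
We have shown that up to $N$ photons can be counted in a single shot with $N\,\mathrm{polylog}\,N$ click detectors and auxiliary photons, at any fixed error. A passive Galton board needs of order $N^2$ detectors, and no circuit of the kind considered here can use fewer than order $N$ detectors and photons. The efficiency required of the detectors no longer approaches one as $N$ grows, since any fixed value above one half is enough.

The result is asymptotic. Its logarithmic overheads are large, and we claim no advantage at the size of present chips. It assumes ideal sources, lossless optics and storage, no dark counts, and squeezing that grows with $N/\varepsilon$. Gaussian elements and classical processing are not charged. It remains open whether the dependence on $\varepsilon$ can be improved, and whether a subquadratic counter exists without deterministic single-photon sources.

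\section*{Data availability}
No data were generated for this work.

\begin{thebibliography}{99}
\bibitem{klm} E. Knill, R. Laflamme, and G. J. Milburn, Nature \textbf{409}, 46 (2001).
\bibitem{gkp} D. Gottesman, A. Kitaev, and J. Preskill, Phys. Rev. A \textbf{64}, 012310 (2001).
\bibitem{paul} H. Paul, P. T\"orm\"a, T. Kiss, and I. Jex, Phys. Rev. Lett. \textbf{76}, 2464 (1996).
\bibitem{qin} H. Qin, R. Cheng, Y. Zhou, and H. X. Tang, ``Integrated photonic Galton board and its application for photon counting,'' arXiv:2408.08452 (2024).
\bibitem{cheng} R. Cheng \emph{et al.}, Nat. Photonics \textbf{17}, 112 (2023).
\bibitem{ding} C. Ding \emph{et al.}, ACS Photonics \textbf{12}, 4924 (2025).
\bibitem{schapeler} T. Schapeler \emph{et al.}, ``Macroscopic photon counting beating the Poisson noise limit,'' arXiv:2604.27761 (2026).
\bibitem{zhao} X. Zhao, H. Qin, H. X. Tang, L. Fan, and Q. Zhuang, arXiv:2507.05554 (2025).
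\bibitem{sullivan} N. M. Sullivan, B. Braverman, J. Upham, and R. W. Boyd, arXiv:2311.13515 (2023).
\bibitem{bartlett} S. D. Bartlett and B. C. Sanders, Phys. Rev. A \textbf{65}, 042304 (2002).
\bibitem{jonsson} M. J\"onsson and G. Bj\"ork, Phys. Rev. A \textbf{99}, 043822 (2019).
\bibitem{tsuruta} T. Tsuruta, A. Yoshizawa, and D. Fukuda, arXiv:2609.02503 (2026).
\bibitem{guerlin} C. Guerlin \emph{et al.}, Nature \textbf{448}, 889 (2007).
\bibitem{kok} P. Kok, ``Limitations on building single-photon-resolution detection devices,'' arXiv:quant-ph/0303102 (2003).
\bibitem{bk} S. L. Braunstein and H. J. Kimble, Phys. Rev. Lett. \textbf{80}, 869 (1998).
\bibitem{ulanov} A. E. Ulanov, D. Sychev, A. A. Pushkina, I. A. Fedorov, and A. I. Lvovsky, arXiv:1605.08649 (2016).
\bibitem{leung} D. W. Leung and P. W. Shor, Phys. Rev. Lett. \textbf{90}, 127905 (2003).
\bibitem{nielsen} M. A. Nielsen, Phys. Rev. Lett. \textbf{93}, 040503 (2004).
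\bibitem{duan} L.-M. Duan and R. Raussendorf, Phys. Rev. Lett. \textbf{95}, 080503 (2005).
\bibitem{varnava} M. Varnava, D. E. Browne, and T. Rudolph, Phys. Rev. Lett. \textbf{97}, 120501 (2006); \textbf{100}, 060502 (2008).
\bibitem{chabaud} U. Chabaud, D. Markham, and F. Grosshans, Phys. Rev. Lett. \textbf{124}, 063605 (2020).
\bibitem{reck} M. Reck, A. Zeilinger, H. J. Bernstein, and P. Bertani, Phys. Rev. Lett. \textbf{73}, 58 (1994).
\bibitem{low} G. H. Low and I. L. Chuang, Phys. Rev. Lett. \textbf{118}, 010501 (2017).
\bibitem{nc} M. A. Nielsen and I. L. Chuang, \emph{Quantum Computation and Quantum Information} (Cambridge University Press, 2000).
\bibitem{pan} J.-W. Pan and A. Zeilinger, Phys. Rev. A \textbf{57}, 2208 (1998).
\bibitem{tichy} M. C. Tichy, M. Tiersch, F. de Melo, F. Mintert, and A. Buchleitner, Phys. Rev. Lett. \textbf{104}, 220405 (2010).
\bibitem{forbes} I. Forbes \emph{et al.}, ``Heralded generation of entanglement with photons,'' arXiv:2502.00982 (2025).
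\bibitem{steane} A. M. Steane, Phys. Rev. Lett. \textbf{77}, 793 (1996).
\bibitem{rbb} R. Raussendorf, D. E. Browne, and H. J. Briegel, Phys. Rev. A \textbf{68}, 022312 (2003).
\bibitem{dicke} A. B\"artschi and S. Eidenbenz, ``Deterministic preparation of Dicke states,'' arXiv:1904.07358 (2019).
\end{thebibliography}
\end{document}
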